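\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\lb}{\lambda}
\newcommand{\wt}{\omega{\cdot}t}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lP}{\lambda_{\mathcal{P}}}
\newcommand{\lQ}{\lambda_{\mathcal{Q}}}

\begin{document}
\title[The double saddle-node diagram]{An Elementary Proof of the Double Saddle-Node Diagram for D-Concave Nonautonomous Scalar Equations}
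\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global bifurcation diagram of $x'=f(\omega{\cdot}t,x)+\lambda$, for a coercive function $f$ with concave derivative over a minimal flow, is derived from the comparison principle and one differential identity. The identity involves three solutions, which may correspond to three different values of the parameter. This gives a short proof of the double saddle-node theorem of Due\~{n}as, N\'{u}\~{n}ez and Obaya, under weaker hypotheses and without ergodic theory, spectral theory or continuation theorems.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to give a short, self-contained proof of the double saddle-node theorem of Due\~{n}as, N\'{u}\~{n}ez and Obaya \cite[Theorem~5.10]{dno1}. The theorem concerns the family
\begin{equation}\label{eq:family}
x'=f(\wt,x)+\lb\,,\qquad \w\in\Omega\,,
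\end{equation}
where the flow on $\Omega$ is minimal and $f$ is coercive and d-concave, which means that $f_x$ is concave in $x$. Under a mild strictness condition, three minimal sets for one value of $\lb$ force the whole diagram to resemble that of $x'=-x^3+x+\lb$. There are three hyperbolic minimal sets on a bounded open interval of parameters, two of them collide at each endpoint, and the global attractor is a single continuous graph beyond the endpoints.

Nonautonomous saddle-node patterns for concave or convex equations are studied by Alonso and Obaya \cite{alob}, N\'{u}\~{n}ez and Obaya \cite{nuob}, and Anagnostopoulou and J\"{a}ger \cite{anja}. Periodic d-concave equations are treated by Tineo \cite{tineo}, and the discrete counterpart, forced interval maps with negative Schwarzian derivative, by J\"{a}ger \cite{jager}. The proof in \cite{dno1} combines modules of d-concavity, the representation of ergodic measures by measurable equilibria, several inequalities for Lyapunov exponents, strong semiequilibria, and the continuation of hyperbolic solutions \cite{potz}. The later works \cite{dno2,dno3} extend the theory to nonminimal bases, which we do not consider. They also rest on the characterization of hyperbolicity by Lyapunov exponents and on a continuation theorem.

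Our argument starts from the function
\[
v=\frac{1}{x-p}-\frac{1}{x-q}\,,
\]
where $p$, $x$ and $q$ are solutions. For three solutions of the same equation, $v$ appears up to sign in the proof of Theorem~4.1 of \cite{dno1}, which follows \cite{tineo}. It is an infinitesimal form of the cross ratio, the tool used in \cite{jager}. The observation that a gap between parameters makes such estimates strict occurs, for two solutions, in Proposition~5.9 of \cite{dno1}. We make two changes. First, we let $p$, $x$ and $q$ correspond to three parameters. A suitable pair $p<q$ then controls all three branches of the diagram at once, so that no branch has to be continued. Second, we estimate $v$ uniformly on invariant sets whose sections are intervals, instead of averaging it. The mean value theorem then reduces these sets to continuous graphs. As a by-product, $f_{xx}$ need not exist, and strictness is needed only for the three given minimal sets.

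Three sections follow. Section~\ref{sec:prelim} fixes the notation and proves three basic facts about minimal sets. Section~\ref{sec:dconc} contains the only estimate which uses d-concavity. Section~\ref{sec:bif} states and proves the theorem.

\section{Preliminaries}\label{sec:prelim}
Subsection~\ref{subsec:flow} collects definitions and textbook facts. Subsection~\ref{subsec:minimal} deals with the order, existence and persistence of minimal sets.

\subsection{Skewproduct flows and global attractors}\label{subsec:flow}
Throughout the paper, $\sigma(t,\w)=\wt$ is a minimal continuous flow on a compact metric space $\Omega$, so that all its forward and backward semiorbits are dense. We assume that $f\in C^{0,1}(\Omega\times\R,\R)$, that is, $f$ and $f_x$ are jointly continuous. We also assume that $f$ is \emph{coercive}: $f(\w,x)/x\to-\infty$ as $|x|\to\infty$, uniformly on $\Omega$.

Let $u_\lb(t,\w,x)$ be the maximal solution of \eqref{eq:family} with value $x$ at $t=0$, and let $\tau_\lb(t,\w,x)=(\wt,u_\lb(t,\w,x))$ be the induced local flow. Then
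\begin{equation}\label{eq:var}
\partial_xu_\lb(t,\w,x)=\exp\int_0^tf_x(\tau_\lb(s,\w,x))\,ds\,.
\end{equation}
We use the \emph{comparison principle} in this form. Let $x(t)$ and $y(t)$ solve \eqref{eq:family} for the same $\w$ and for parameters $\lb\le\mu$, respectively. Then the inequalities $x\le y$ and $x<y$ are preserved as time increases, and $x\ge y$ and $x>y$ are preserved as time decreases.

Invariant sets are understood to be nonempty and made of globally defined orbits. A \emph{minimal set with parameter $\lb$}, or \emph{$\tau_\lb$-minimal set}, is a compact $\tau_\lb$-invariant set containing no smaller one. The closure of any bounded semiorbit contains a minimal set. An \emph{equilibrium} is a map $\Omega\to\R$ with invariant graph, and a \emph{copy of the base} is the graph of a continuous equilibrium.

Since the base is minimal, a compact $\tau_\lb$-invariant set $\cK$ has nonempty sections $\cK_\w=\{x\colon(\w,x)\in\cK\}$. The maps $\alpha_\cK(\w)=\min\cK_\w$ and $\beta_\cK(\w)=\max\cK_\w$ are equilibria, respectively lower and upper semicontinuous. Conversely, if $a\le b$ are bounded $\tau_\lb$-equilibria, respectively lower and upper semicontinuous, then
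\[
[a,b]=\{(\w,x)\colon a(\w)\le x\le b(\w)\}
\]
is compact and $\tau_\lb$-invariant. We call it a \emph{$\tau_\lb$-band}. For compact sets $\cK$ and $\cL$ which are invariant for possibly different parameters, we write $\cK<\cL$ if $\beta_\cK<\alpha_\cL$ on $\Omega$. We then say that $\cK$ is \emph{below} $\cL$ and $\cL$ is \emph{above} $\cK$. In this case $\inf(\alpha_\cL-\beta_\cK)>0$, by semicontinuity.

Coercivity provides $\rho_1<\rho_2$ such that $f+\lb\ge1$ for $x\le\rho_1$ and $f+\lb\le-1$ for $x\ge\rho_2$. The compact set $\Omega\times[\rho_1,\rho_2]$ is forward invariant and absorbs bounded sets. Hence all forward semiorbits are bounded, and the intersection of the forward images of this set is the \emph{global attractor} $\cA_\lb$, which is the union of all bounded globally defined orbits (see e.g.~\cite[Chapter~1]{clr}). It is therefore a band, which we write as $\cA_\lb=[\alpha_\lb,\beta_\lb]$. Any prescribed $\rho_2$ is valid if $-\lb$ is large enough, and any prescribed $\rho_1$ is valid if $\lb$ is large enough. So,
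\begin{equation}\label{eq:infty}
\lim_{\lb\to-\infty}\sup\beta_\lb=-\infty\qquad\text{and}\qquad\lim_{\lb\to\infty}\inf\alpha_\lb=\infty\,.
\end{equation}

A $\tau_\lb$-minimal set $\cM$ is \emph{hyperbolic attractive} if there are $C,\gamma,\delta>0$ such that, whenever $(\w,x)\in\cM$ and $|y-x|\le\delta$,
\begin{equation}\label{eq:hyp}
|u_\lb(t,\w,y)-u_\lb(t,\w,x)|\le Ce^{-\gamma|t|}\,|y-x|
\end{equation}
for all $t\ge0$. It is \emph{hyperbolic repulsive} if the solutions exist and satisfy \eqref{eq:hyp} for all $t\le0$, and \emph{nonhyperbolic} if it is neither attractive nor repulsive in this sense.

\subsection{Order, existence and persistence of minimal sets}\label{subsec:minimal}
The next three lemmas do not involve d-concavity, and their arguments are standard. In particular, Lemma~\ref{lem:order}(ii) is a version of Proposition~2.3 of \cite{dno1}, and Lemma~\ref{lem:persist} is the classical argument for stability under small perturbations.

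\begin{lemma}\label{lem:order}
Let $\cK$ and $\cL$ be compact sets, invariant for $\tau_\lb$ and $\tau_\mu$ respectively.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\beta_\cK(\w)<\alpha_\cL(\w)$ for some $\w$, then $\cK<\cL$.
\item $\cK$ contains a minimal set $\cM$ with $\cM_\w=\{\beta_\cK(\w)\}$ for all $\w$ in a residual set. The same is true with $\alpha_\cK$ in place of $\beta_\cK$.
\item If $\cK$ and $\cL$ are minimal and $(\lb,\cK)\ne(\mu,\cL)$, then $\cK<\cL$ or $\cL<\cK$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The set $\{\beta_\cK<\alpha_\cL\}$ is open and nonempty, so every semiorbit of $\sigma$ meets it. By comparison, it is forward invariant if $\lb\le\mu$ and backward invariant if $\lb\ge\mu$. Hence it is all of $\Omega$.

(ii) The closure of the graph of $\beta_\cK$ is compact and invariant. Its section is $\{\beta_\cK(\w)\}$ at each continuity point $\w$ of $\beta_\cK$, and the continuity points of a semicontinuous map form a residual set. Take any minimal subset of this closure. The case of $\alpha_\cK$ is identical.

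(iii) By (ii), there is $\w$ with $\cK_\w=\{x\}$ and $\cL_\w=\{y\}$. The sections over $\wt$ are then singletons as well. If $\lb=\mu$, then $x\ne y$, because different minimal sets of a flow are disjoint. If $\lb\ne\mu$ and $x=y$, the two solutions through this point have different slopes, so we get $x\ne y$ after replacing $\w$ by $\wt$ for a small $t\neq0$. Now apply (i).
\end{proof}

\begin{lemma}\label{lem:exist}
Let $\cP$ and $\cQ$ be minimal sets with parameters $\lP$ and $\lQ$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\lb<\lP$, there is a $\tau_\lb$-minimal set below $\cP$. If $\lb>\lQ$, there is one above $\cQ$.
\item If $\cP<\cQ$ and $\lQ<\lb<\lP$, there is a $\tau_\lb$-minimal set between $\cP$ and $\cQ$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the two cases of (i), comparison shows that the closed sets $\{x\le\beta_\cP(\w)\}$ and $\{x\ge\alpha_\cQ(\w)\}$ are respectively forward invariant for $\tau_\lb$. In (ii), the compact set $\{\alpha_\cP(\w)\le x\le\beta_\cQ(\w)\}$ is backward invariant. So each of these sets contains a bounded semiorbit, and hence a $\tau_\lb$-minimal set. By Lemma~\ref{lem:order}(iii), this minimal set is in the stated position.
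\end{proof}

\begin{lemma}\label{lem:persist}
Let $\cM$ be a hyperbolic $\tau_\lb$-minimal set and let $\epsilon>0$. For every $\mu$ close enough to $\lb$, the set $\{\alpha_\cM(\w)-\epsilon\le x\le\beta_\cM(\w)+\epsilon\}$ contains a $\tau_\mu$-minimal set.
\end{lemma}
\begin{proof}
Reversing time if necessary, we assume that $\cM$ is attractive. Reduce $\delta$ in \eqref{eq:hyp} so that $(C+1)\delta\le\epsilon$, and take $T>0$ with $Ce^{-\gamma T}\le1/2$. If $\mu$ is close to $\lb$, continuous dependence gives $|u_\mu(t,\w,y)-u_\lb(t,\w,y)|\le\delta/2$ whenever $t\in[0,T]$, $(\w,x)\in\cM$ and $|y-x|\le\delta$. Then $|u_\mu(t,\w,y)-u_\lb(t,\w,x)|$ is at most $\epsilon$ on $[0,T]$ and at most $\delta$ at $t=T$. By induction, it is at most $\epsilon$ for all $t\ge0$. So the compact set of the statement contains a $\tau_\mu$-semiorbit, and hence a $\tau_\mu$-minimal set.
\end{proof}

\section{D-Concavity and hyperbolicity}\label{sec:dconc}
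In this section we show that two ordered minimal sets determine the dynamics in each of the three regions which they delimit.

\begin{definition}\label{def:dc}
The map $f$ is \emph{d-concave} if $f_x(\w,\cdot)$ is concave on $\R$ for all $\w\in\Omega$. It satisfies \emph{condition $\mathrm{(S)}$} on an interval $J$ if, for every $\epsilon>0$, there is $\w\in\Omega$ such that $f_x(\w,\cdot)$ is not affine on any subinterval of $J$ of length $\epsilon$.
\end{definition}

The strict d-concavity (SDC) on $J$ of \cite{dno1} implies both properties. Indeed, besides d-concavity, it requires for each small $\epsilon>0$ that the set of points $\w$ with
\[
2f_x(\w,x)>f_x(\w,x-\epsilon/2)+f_x(\w,x+\epsilon/2)\quad\text{whenever }[x-\epsilon/2,x+\epsilon/2]\subseteq J
\]
have positive measure for every ergodic measure. Condition (S) only asks this set to be nonempty.

\begin{proposition}\label{prop:key}
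Let $f$ be d-concave, and let $\cP<\cQ$ be minimal sets with parameters $\lP\ge\lQ$. Let $\cK$ be a $\tau_\lb$-band in one of these situations:
\begin{enumerate}[label=\rm(\alph*)]
\item $\cK<\cP$ and $\lb\le\lP$,
\item $\cP<\cK<\cQ$ and $\lQ\le\lb\le\lP$,
\item $\cQ<\cK$ and $\lb\ge\lQ$.
\end{enumerate}
If $\lb=\lP=\lQ$, assume also that $f$ satisfies $\mathrm{(S)}$ on an interval $J$ with $\cP\cup\cQ\subset\Omega\times J$. Then $\cK$ is a hyperbolic copy of the base, attractive in cases $\mathrm{(a)}$ and $\mathrm{(c)}$ and repulsive in case $\mathrm{(b)}$.
\end{proposition}
\begin{proof}
The set $\cT=\{(\w,p,x,q)\colon p\in\cP_\w,\ x\in\cK_\w,\ q\in\cQ_\w\}$ is compact. It carries the flow in which $p$, $x$ and $q$ solve \eqref{eq:family} with parameters $\lP$, $\lb$ and $\lQ$. The function
\[
v=\frac1{x-p}-\frac1{x-q}=\frac{q-p}{(x-p)(q-x)}
\]
is continuous on $\cT$, positive in case (b) and negative in cases (a) and (c). For $y\ne x$, let
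\[
R(\w,x,y)=\frac{f(\w,y)-f(\w,x)-f_x(\w,x)(y-x)}{(y-x)^2}\,.
\]
Differentiating along an orbit in $\cT$, we get
\[
\Big(\frac1{x-p}\Big)'+\frac{f_x(\wt,x)}{x-p}=R(\wt,x,p)+\frac{\lP-\lb}{(x-p)^2}\,.
\]
Subtracting the same equality for $q$ gives the basic identity
\begin{equation}\label{eq:identity}
v'+f_x(\wt,x)\,v=D+G\,,
\end{equation}
where $D$ and $G$ are the continuous functions on $\cT$ defined by
\[
D=R(\w,x,p)-R(\w,x,q)\,,\qquad G=\frac{\lP-\lb}{(x-p)^2}+\frac{\lb-\lQ}{(x-q)^2}\,.
\]

Let us check that $D\ge0$ and $G\ge0$, and that $D+G>0$ at all the points of $\cT$ over some $\w_0\in\Omega$. In case (b), both terms of $G$ are nonnegative. In case (a), $|x-p|<|x-q|$ and
\[
G=(\lP-\lb)\Big(\frac1{(x-p)^2}-\frac1{(x-q)^2}\Big)+\frac{\lP-\lQ}{(x-q)^2}\,,
\]
and case (c) is symmetric. So $G>0$ on $\cT$, unless $\lb=\lP=\lQ$, in which case $G=0$. As for $D$, write
\[
R(\w,x,y)=\int_0^1\frac{f_x(\w,x+s(y-x))-f_x(\w,x)}{y-x}\,ds\,.
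\]
The integrand is $s$ times the slope of the chord of $f_x(\w,\cdot)$ between $x$ and $x+s(y-x)$. By concavity, it is nonincreasing in $y\in\R\setminus\{x\}$, and hence $D\ge0$. If $D=0$ at a point, then the integrands for $y=p$ and $y=q$ agree at $s=1$. So the points of the graph of $f_x(\w,\cdot)$ over $p$, $x$ and $q$ are collinear, and $f_x(\w,\cdot)$ is affine on $[p,q]$. When $\lb=\lP=\lQ$, condition (S) with $\epsilon=\min_\cT(q-p)$ provides $\w_0$ over which this cannot happen.

Since the base is minimal, every forward semiorbit in $\cT$ accumulates at a point over $\w_0$, and hence enters the open set $\{D+G>0\}$. Thus the open subsets of $\cT$ on which $\int_0^l(D+G)/|v|\,dt>0$ increase with $l$ and cover $\cT$. By compactness, there are $l,c>0$ such that this integral is at least $c$ along every orbit. So the integral over $[0,nl]$ is at least $nc$. On the other hand, \eqref{eq:var} and \eqref{eq:identity} yield
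\[
\log\partial_xu_\lb(nl,\w,x)=\int_0^{nl}\frac{D+G}{v}\,dt-\log\frac{v(nl)}{v(0)}\,,
\]
and the last term is bounded uniformly on $\cT$ and in $n$. For large $n$, therefore, $\partial_xu_\lb(nl,\cdot,\cdot)$ is less than $1/2$ on $\cK$ in cases (a) and (c), and greater than $2$ on $\cK$ in case (b). Taking $T=nl$ in the first two cases and $T=-nl$ in the last one, we obtain
\begin{equation}\label{eq:half}
0<\partial_xu_\lb(T,\w,x)<1/2\qquad\text{for all }(\w,x)\in\cK\,.
\end{equation}

The map $u_\lb(T,\w,\cdot)$ sends the interval $\cK_\w$ onto $\cK_{\w{\cdot}T}$. So the mean value theorem gives $\sup(\beta_\cK-\alpha_\cK)\le\frac12\sup(\beta_\cK-\alpha_\cK)$. Hence $\alpha_\cK=\beta_\cK$, and this map is continuous, being both lower and upper semicontinuous. Finally, \eqref{eq:half} also holds on $\{|x-\beta_\cK(\w)|\le\delta\}$ for a small $\delta>0$, and $\partial_xu_\lb(t,\cdot,\cdot)$ is bounded on this set for $t$ between $0$ and $T$. Each time step $T$ thus reduces the fiber distance to $\cK$ at least by half, and \eqref{eq:hyp} follows for the times $t$ with the sign of $T$.
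\end{proof}

\begin{corollary}\label{cor:key}
Proposition~$\ref{prop:key}$ remains true if $\cK$ is a $\tau_\lb$-minimal set instead of a band. Moreover, $\cK$ is then the only $\tau_\lb$-minimal set in its region. It is the graph of $\alpha_\lb$ in case $\mathrm{(a)}$ and the graph of $\beta_\lb$ in case $\mathrm{(c)}$.
\end{corollary}
\begin{proof}
Let $\cK$ and $\cL$ be $\tau_\lb$-minimal sets in the same region. By Lemma~\ref{lem:order}(iii), we can assume that $\cK=\cL$ or $\cK<\cL$. The band $[\alpha_\cK,\beta_\cL]$ lies in that region, so it is a hyperbolic copy of the base, and it equals both $\cK$ and $\cL$. For the last assertion, apply Proposition~\ref{prop:key} to $[\alpha_\lb,\beta_\cK]$ in case (a) and to $[\alpha_\cK,\beta_\lb]$ in case (c).
\end{proof}

\section{The global bifurcation diagram}\label{sec:bif}
We can now describe the minimal sets and the global attractor $\cA_\lb=[\alpha_\lb,\beta_\lb]$ for all the values of the parameter.

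\begin{theorem}[Double saddle-node diagram]\label{th:main}
Let $(\Omega,\sigma)$ be minimal, and let $f\in C^{0,1}(\Omega\times\R,\R)$ be coercive and d-concave. Assume that $\tau_{\lb_0}$ has three different minimal sets, contained in $\Omega\times J$ for an interval $J$ on which $f$ satisfies $\mathrm{(S)}$. Then there is a bounded interval $I=(\lb_-,\lb_+)$ containing $\lb_0$ with these properties.
\begin{enumerate}[label=\rm(\roman*)]
\item For $\lb\in I$, the flow $\tau_\lb$ has exactly three minimal sets $\cM^l_\lb<\cN_\lb<\cM^u_\lb$. They are hyperbolic copies of the base, the graphs of $\alpha_\lb<\kappa_\lb<\beta_\lb$. The middle one is repulsive and the others are attractive. On $I$, the map $\lb\mapsto\kappa_\lb$ is strictly decreasing, and $\lb\mapsto\alpha_\lb$ and $\lb\mapsto\beta_\lb$ are strictly increasing.
\item The pointwise limits of $\kappa_\lb$ and $\beta_\lb$ as $\lb\downarrow\lb_-$ coincide on a $\sigma$-invariant residual set, and they enclose a nonhyperbolic $\tau_{\lb_-}$-minimal set $\cM^u_{\lb_-}$. The only other $\tau_{\lb_-}$-minimal set is the graph of $\alpha_{\lb_-}$, an attractive hyperbolic copy of the base. Symmetrically, $\alpha_\lb$ and $\kappa_\lb$ collide in this way as $\lb\uparrow\lb_+$, giving a nonhyperbolic minimal set $\cM^l_{\lb_+}$, and the only other $\tau_{\lb_+}$-minimal set is the graph of $\beta_{\lb_+}$, an attractive hyperbolic copy of the base.
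\item For $\lb\notin[\lb_-,\lb_+]$, the attractor $\cA_\lb$ is an attractive hyperbolic copy of the base, the graph of $\alpha_\lb=\beta_\lb$.
\end{enumerate}
In particular, $\lb_-$ and $\lb_+$ are points of local saddle-node bifurcation of minimal sets and of discontinuity of the global attractor.
\end{theorem}

This statement contains Theorem~5.10 of \cite{dno1}. There, $f$ is also assumed to be $C^{0,2}$, and to be (SDC) on a compact interval $J$ with $\cA_\lb\subseteq\Omega\times J$ for $|\lb|\le\lb_*$, where $\lb_*$ is such that $\cA_\lb$ is a copy of the base for $|\lb|\ge\lb_*$. The existence of three minimal sets forces $|\lb_0|<\lb_*$, so they lie in $\Omega\times J$. Condition (S) holds on $J$, as explained after Definition~\ref{def:dc}.

\begin{proof}
Let $\cM_1<\cM_2<\cM_3$ be the given minimal sets, ordered by Lemma~\ref{lem:order}(iii). Define
\[
\begin{split}
\lb_-&=\inf\{\lb\colon\text{there is a $\tau_\lb$-minimal set above }\cM_2\}\,,\\
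\lb_+&=\sup\{\lb\colon\text{there is a $\tau_\lb$-minimal set below }\cM_2\}\,.
\end{split}
\]
Both values are finite by \eqref{eq:infty}, and $\lb_-\le\lb_0\le\lb_+$. The change $(x,\lb)\mapsto(-x,-\lb)$ replaces $f(\w,x)$ by $-f(\w,-x)$, preserves the hypotheses and exchanges the roles of $\lb_-$ and $\lb_+$. So it suffices to study the lower endpoint. By Lemma~\ref{lem:persist} and the definition of $\lb_-$,
\begin{equation}\label{eq:star}
\text{no $\tau_{\lb_-}$-minimal set above $\cM_2$ is hyperbolic.}
\end{equation}
Corollary~\ref{cor:key}, in case (c) with $(\cP,\cQ)=(\cM_1,\cM_2)$, shows that $\cM_3$ is hyperbolic. Hence $\lb_-<\lb_0$, and by symmetry $\lb_0<\lb_+$. Condition (S) will not be used again, since the three parameters never coincide in the applications of Section~\ref{sec:dconc} which follow.

(i) Take any $\lb<\xi$ in $I$. The definition of $\lb_\pm$ provides minimal sets $\cP<\cM_2<\cQ$ with $\lQ<\lb<\xi<\lP$. By Lemma~\ref{lem:order}(iii), each $\tau_\lb$-minimal set lies below $\cP$, between $\cP$ and $\cQ$, or above $\cQ$. Each of these three regions contains one, by Lemma~\ref{lem:exist}. Corollary~\ref{cor:key} shows that there are no more, and that they have the stated form and stability. The same applies to $\tau_\xi$, and $\cN_{\lb_0}=\cM_2$.

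Lemma~\ref{lem:exist}(ii), applied to $\cN_\xi<\cQ$, gives a $\tau_\lb$-minimal set between these two sets. It can only be $\cN_\lb$, so $\kappa_\xi<\kappa_\lb$. Lemma~\ref{lem:exist}(i) gives a $\tau_\xi$-minimal set above $\cM_\lb^u$ and a $\tau_\lb$-minimal set below $\cM^l_\xi$. So $\beta_\lb<\beta_\xi$ and $\alpha_\lb<\alpha_\xi$.

(ii) As $\lb\downarrow\lb_-$, the continuous maps $\kappa_\lb$ increase to a lower semicontinuous map $\bar\kappa$, and the maps $\beta_\lb$ decrease to an upper semicontinuous map $\bar\beta$. They satisfy $\kappa_{\lb_0}<\bar\kappa\le\bar\beta<\beta_{\lb_0}$. Passing to the limit in the integral form of \eqref{eq:family} shows that both are $\tau_{\lb_-}$-equilibria. So $\cB=[\bar\kappa,\bar\beta]$ is a $\tau_{\lb_-}$-band above $\cM_2$. It contains a minimal set $\cM^u_{\lb_-}$, which is nonhyperbolic by \eqref{eq:star}.

There is no other $\tau_{\lb_-}$-minimal set above $\cM_2$. Indeed, if there were two, $\cQ<\cK$, then case (c) of Corollary~\ref{cor:key} with $\cP=\cM_2$ would make $\cK$ hyperbolic, contradicting \eqref{eq:star}. Consequently, Lemma~\ref{lem:order}(ii) applied to $\cB$ gives
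\[
\{\bar\kappa(\w)\}=(\cM^u_{\lb_-})_\w=\{\bar\beta(\w)\}
\]
for all $\w$ in a residual set. The set $\{\bar\kappa=\bar\beta\}$ is therefore residual, and it is $\sigma$-invariant because both maps are equilibria.

Any other $\tau_{\lb_-}$-minimal set lies below $\cM_2$, by Lemma~\ref{lem:order}(iii), and one exists by Lemma~\ref{lem:exist}(i). Corollary~\ref{cor:key}, in case (a) with $(\cP,\cQ)=(\cM_2,\cM_3)$, shows that it is unique, hyperbolic attractive, and the graph of the continuous map $\alpha_{\lb_-}$.

(iii) Let $\lb<\lb_-$. By Lemma~\ref{lem:order}(iii) and the definition of $\lb_-$, all the $\tau_\lb$-minimal sets lie below $\cM_2$. By Lemma~\ref{lem:order}(ii), one of them meets the graph of $\beta_\lb$. Hence $\cA_\lb<\cM_2$, by Lemma~\ref{lem:order}(i). Proposition~\ref{prop:key}, in case (a) with $(\cP,\cQ)=(\cM_2,\cM_3)$ and $\cK=\cA_\lb$, proves the assertion.

We have shown that the region above $\cM_2$ contains two hyperbolic minimal sets for $\lb\in(\lb_-,\lb_0)$, which collide at $\lb_-$, and none for $\lb<\lb_-$. This is the local saddle-node bifurcation. Moreover, $\cA_\lb<\cM_2<\cB\subseteq\cA_{\lb_-}$ for all $\lb<\lb_-$. Thus
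\[
\beta_{\lb_-}(\w)-\beta_\lb(\w)\ge\inf(\bar\kappa-\kappa_{\lb_0})>0\qquad\text{for all }\w\in\Omega\text{ and }\lb<\lb_-\,.
\]
Likewise, the Hausdorff distance from $\cA_\lb$ to $\cA_{\lb_-}$ is at least the positive distance from the compact set $\cB$ to the closed set $\{x\le\kappa_{\lb_0}(\w)\}$. So the attractor is discontinuous at $\lb_-$, both on every fiber and in the Hausdorff metric.
\end{proof}

\end{document}
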